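# Autocovariance matrices of high dimensional chaotic neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limiting spectral distribution (LSD) of polynomials in sample autocovariance matrices is understood when the data come from a high dimensional linear process. For nonlinear recurrent networks with random couplings, physical arguments predict that these matrices behave as if the network were linear, even when it is chaotic. We prove this for the network $X_t=f(JX_{t-1}+\sigma\varepsilon_t)$ with a sigmoid $f$ of arbitrary gain and any $\sigma>0$. When the sample size is proportional to the dimension, every symmetric polynomial in the sample autocovariance matrices has an LSD, which we express through free variables. For longer samples of subexponential length, the matrices themselves approach those of a linear autoregression with the same couplings. We give applications to principal components and to the recovery of the couplings.

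## 1. Introduction

Recurrent networks with random couplings are a standard model of irregular activity in the cortex, and they underlie reservoir computing. Thousands of neurons can now be recorded at once, so the dimension of the data is often comparable to the sample size. In discrete time, the model is the nonlinear autoregression
$$X_t=f(JX_{t-1}+\sigma\varepsilon_t),\qquad t=1,\dots,n. \tag{1.1}$$
Here $X_t,\varepsilon_t\in\mathbb R^p$, the function $f$ acts on each coordinate, and the $p\times p$ random matrix $J$ is drawn once and kept fixed.

The choice $f(x)=\tanh(Gx)$ gives the network of Molgedey, Schuchhardt and Schuster (1992), a discrete time version of that of Sompolinsky, Crisanti and Sommers (1988). According to their calculations it is chaotic for large gain $G$: two trajectories driven by the same noise separate exponentially fast. The choice $f=\operatorname{sign}$ gives an asymmetric kinetic Ising model.

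We study the *sample autocovariance matrices*
$$\hat\Gamma_u=\frac1n\sum_{t=1}^{n-u}X_tX_{t+u}^*,\qquad u\ge0,$$
as $p\to\infty$ and $p/n\to y\in[0,\infty)$. The empirical spectral distribution (ESD) of a Hermitian matrix is the uniform distribution on its eigenvalues. We call its weak limit in probability the LSD.

We first recall what is known. For independent standardized data, the LSD of $\hat\Gamma_0$ is the Marčenko–Pastur law. Liu, Aue and Paul (2015) treated linear processes with simultaneously diagonalizable coefficients. Bhattacharjee and Bose (2016) removed that restriction and handled all symmetric polynomials in the $\hat\Gamma_u$ together. Their idea is to write $\hat\Gamma_u$ as a polynomial in the innovation matrix, the coefficients and the time shifts, to embed the innovation matrix in a Wigner matrix, and to use asymptotic freeness.

For nonlinear networks, rigorous spectral results concern feedforward models, in which every layer has fresh weights [Pennington and Worah (2017), Fan and Wang (2020), Benigni and Péché (2021)]. For recurrent models, mean field limits have been proved over a fixed time horizon [Ben Arous and Guionnet (1995), Moynot and Samuelides (2002)].

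The physics literature goes much further. Hu and Sompolinsky (2022) computed the covariance spectrum of a linear network, and Clark, Abbott and Litwin-Kumar (2023) computed its second moment in a chaotic one. Shen and Hu (2025) proposed that the whole spectrum is that of a linear network with an effective gain; see also the cavity calculation of Clark (2026). These papers work in continuous time. In discrete time, Mézard and Sakellariou (2011) derived a linear relation between the autocovariances of orders zero and one. The nonlinear calculations are heuristic, and to our knowledge this *linear equivalence* has not been proved for any chaotic network.

Two difficulties stand out. A nontrivial spectrum needs at least of the order of $p$ observations, and by then the trajectory has explored a positive proportion of $J$. Also, chaos makes the Lipschitz constant of $X_t$, as a function of the noise, grow exponentially. The usual concentration arguments therefore give nothing.

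We proceed by making the idea of Bhattacharjee and Bose applicable to (1.1). We write $X_t$ as a linear process whose innovations depend on $J$ and on one another. We then prove that these innovations may be treated as an independent block of a Wigner matrix. The starting point is that the present state carries only $O(p)$ units of information about $J$. This is negligible when it is shared among many independent continuations of the trajectory.

Section 2 collects the background from free probability. Theorem 3.1 is the main result, and Section 3.1 gives an explicit equation for the LSD of $\hat\Gamma_0$. Section 4 contains two applications. All proofs are in Section 5.

## 2. Background from free probability

A non-commutative probability space $(\mathcal A,\varphi)$ is here a unital $C^*$-algebra with a faithful tracial state. Subalgebras are *free* if $\varphi(x_1\cdots x_k)=0$ whenever all $\varphi(x_i)=0$ and neighbouring $x_i$ come from different subalgebras. Matrices converge to elements of $\mathcal A$ if the normalized trace, written $\operatorname{tr}$, of every polynomial in them and their adjoints converges. See Nica and Speicher (2006).

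We need three limits:

- A normalized Wigner matrix converges to a *semicircular* variable.
- A $p\times p$ matrix with independent $N(0,1/p)$ entries converges to a *circular* variable.
- The shift matrices $P_u$, with $(s,t)$ entry $1\{t=s+u\}$, converge to the powers $\mathsf w^u$ of a *Haar unitary* variable.

Suppose that a family of nonrandom matrices of bounded norm converges. Then it converges jointly with a normalized Gaussian Wigner matrix, almost surely, and the semicircular limit is free from the limit of the family [Anderson, Guionnet and Zeitouni (2010), Theorem 5.4.5].

## 3. Main result

Let $g$ denote a standard normal variable. We make the following assumptions.

**(A1)** The function $f$ is odd, Borel, bounded in absolute value by $B$, continuous almost everywhere and not almost everywhere zero.

**(A2)** The entries of $J$ are independent $N(0,1/p)$. The $\varepsilon_t$ are independent $N(0,I_p)$ and independent of $J$. Also $\sigma>0$, and $X_0\in[-B,B]^p$ is nonrandom.

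**(A3)** The iterates of $F(v)=\sigma^2+Ef(\sqrt v g)^2$ converge to a point $q$, uniformly on $\mathcal I=[\sigma^2,\sigma^2+B^2]$, and $|F'(q)|<1$.

Assumption (A3) does not limit the gain; see Remark 3.1. Put
$$\kappa=q-\sigma^2,\qquad a=q^{-1/2}E[gf(\sqrt q g)],\qquad b=\sqrt{(1-a^2)\kappa}.$$
By the Cauchy–Schwarz inequality, $a^2\le\kappa/q<1$.

To see where the limit comes from, define $z_t=b^{-1}(X_t-aJX_{t-1})$. Then
$$X_t=(aJ)^tX_0+b\sum_{j=0}^{t-1}(aJ)^jz_{t-j}. \tag{3.1}$$
With $Z=(z_1,\dots,z_n)$, and apart from boundary terms, $\hat\Gamma_u$ equals
$$b^2\sum_{j,k\ge0}(aJ)^j\,\big(n^{-1}ZP_{u+j-k}Z^*\big)\,(aJ^*)^k .$$
Suppose for a moment that $Z$ were standard Gaussian and independent of $J$. We could then regard it as the upper right block of a Wigner matrix $\mathbb W$ of order $p+n$. Each summand would be a monomial in
$$\mathbb W,\qquad \begin{pmatrix}I_p&0\\0&0\end{pmatrix},\qquad \begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad \begin{pmatrix}0&0\\0&P_u\end{pmatrix}\quad(u\in\mathbb Z) \tag{3.2}$$
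and their adjoints.

Accordingly, for $y>0$, let $\mathsf e\in\mathcal A$ be a projection with $\varphi(\mathsf e)=y/(1+y)$. Let $\mathsf c$ be circular in $\mathsf e\mathcal A\mathsf e$ and let $\mathsf w$ be Haar unitary in $(1-\mathsf e)\mathcal A(1-\mathsf e)$, each corner carrying its normalized trace. Let $\mathsf s$ be a standard semicircular variable free from $\{\mathsf e,\mathsf c,\mathsf w\}$. With $\mathsf c^0=\mathsf e$ and $\mathsf w^0=1-\mathsf e$, define
$$\gamma_u=(1+y)\,b^2\sum_{j,k\ge0}a^{j+k}\,\mathsf c^j\,\mathsf s\,\mathsf w^{u+j-k}\,\mathsf s\,\mathsf c^{*k}. \tag{3.3}$$
The series converges in norm because $\|\mathsf c^j\|\le j+1$.

**Theorem 3.1.** *Suppose (A1)–(A3) hold and $p\to\infty$.*

*(a) Let $p/n\to y\in(0,\infty)$. For every symmetric polynomial $\Pi$, the LSD of $\Pi(J,J^*,\hat\Gamma_u,\hat\Gamma_u^*:u\ge0)$ exists. It is the distribution of $\Pi(\mathsf c,\mathsf c^*,\gamma_u,\gamma_u^*:u\ge0)$ in $\mathsf e\mathcal A\mathsf e$.*

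*(b) Let $p/n\to0$ and $\log n=o(p)$. For every $u\ge0$,*
$$\operatorname{tr}|\hat\Gamma_u-\Gamma_u|\to0\ \text{ in probability},\qquad\text{where }\ \Gamma_u=b^2\sum_{j\ge0}(aJ)^j(aJ^*)^{j+u}.$$

The last series converges with probability tending to one. Thus in both regimes the network is equivalent to the Gaussian autoregression $X_t=aJX_{t-1}+b\varepsilon_t$ with the same $J$.

**Remark 3.1.** Assumption (A3) holds whenever $f$ is a sigmoid, that is, nondecreasing and concave on $(0,\infty)$ with $f(0+)\ge0$. Indeed, $f(x)/x$ is then nonincreasing there, so $0\le vF'(v)\le F(v)-\sigma^2$. Hence $\log F$ is a strict contraction as a function of $\log v$. The theorem therefore covers $\tanh(Gx)$ for every $G>0$, and also $\operatorname{sign}(x)$, for every $\sigma>0$.

**Remark 3.2.** We make no claim about $\sigma=0$, continuous time, or the stationary law reached as $n\to\infty$ with $p$ fixed. The theorem also does not control individual outlying eigenvalues. It gives the second moment of the LSD, but not the convergence of $\operatorname{tr}\hat\Gamma_0^2$.

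### 3.1. Examples

**Example 1.** Let $y>0$, and let $\mu$ be the LSD of the $n\times n$ matrix $(X_s^*X_t/p)_{s,t}$. Its nonzero eigenvalues are $n/p$ times those of $\hat\Gamma_0$. Then $\mu$ is the unique compactly supported probability measure on $[0,\infty)$ whose Stieltjes transform $S(z)=\int(x-z)^{-1}d\mu(x)$ satisfies
$$S(z)=\int\frac{d\mu(x)}{(b^2+a^2x)\big(1-y^{-1}-y^{-1}zS(z)\big)-z},\qquad \operatorname{Im}z>0. \tag{3.4}$$
So $\mu$ is a fixed point of a recursion of the kind found by Fan and Wang (2020) for independent layers. The LSD of $\hat\Gamma_0$ has mean $\kappa$ and second moment $\kappa^2\{y+(1-a^4)^{-1}\}$. The justification is in Section 5.7.

**Example 2.** For $f=\operatorname{sign}$ we have $\kappa=1$, $a^2=2/\{\pi(1+\sigma^2)\}$ and $b^2=1-a^2$. These values in (3.4) give the covariance spectrum of the asymmetric kinetic Ising model with Gaussian noise.

## 4. Applications

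### 4.1. Principal components

Let $\nu$ be the LSD of $\hat\Gamma_0$. In regime (b), it is the distribution of $b^2\sum_ja^{2j}\mathsf c^j\mathsf c^{*j}$. In both regimes, Proposition 5.1 gives $\operatorname{tr}\hat\Gamma_0\to\kappa$, which is the mean of $\nu$. The eigenvalues are therefore uniformly integrable. The share of variance explained by the first $\lfloor xp\rfloor$ principal components converges to $\kappa^{-1}\int_{1-x}^1Q_\nu(s)\,ds$, where $Q_\nu$ is the quantile function of $\nu$. In particular, $o(p)$ components explain a vanishing share.

### 4.2. Recovery of the couplings

In regime (b), fix $0<\tau\le b^2$ and obtain $\tilde\Gamma_0$ from $\hat\Gamma_0$ by raising all eigenvalues below $\tau$ to $\tau$. Since $\Gamma_0\ge b^2I$, we have $\operatorname{tr}|\tilde\Gamma_0-\Gamma_0|\to0$. Since $\Gamma_1^*=aJ\Gamma_0$, it follows that
$$\operatorname{tr}\big|\hat\Gamma_1^*\tilde\Gamma_0^{-1}-aJ\big|\to0\quad\text{in probability}.$$
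For a sigmoid, $a>0$. The linear Yule–Walker estimator thus recovers $J$ up to scale, without a model for $f$.

## 5. Proofs

### 5.1. Notation and standard facts

For $x,x'\in\mathbb R^p$, put $\langle x,x'\rangle=x^*x'/p$ and $|x|^2=\langle x,x\rangle$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|A\|_k=(\operatorname{tr}|A|^k)^{1/k}$. The quadratic Wasserstein distance is $d_W$. "With high probability" (w.h.p.) means with probability tending to one. The constants $C,c>0$ may change from line to line and never depend on $p$.

Put $\theta=B^2/(B^2+\sigma^2)$ and
$$f_v(x)=Ef(x+\sqrt v g),\qquad \chi_v(x)=\operatorname{Var}f(x+\sqrt v g).$$
These functions have bounded derivatives of all orders on $\mathbb R\times\mathcal I$. The first is odd in $x$ and the second is even. Also $f_q'(0)=a$ and $\sigma^2+\chi_v(0)=F(v)$.

Besides concentration of Lipschitz functions for Gaussian measure and on $SO(p)$, we use the following facts.

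**(F1)** $P(\|J\|>3)\le e^{-p/2}$, and all moments of $\|J\|$ are bounded. For each $k$, w.h.p. $\|J^k\|\le k+2$ [Bai and Yin (1986)].

**(F2)** If $g_1,g_2$ are jointly normal with correlation $\rho$, then the correlation of any two square integrable functions $h_1(g_1),h_2(g_2)$ is at most $|\rho|$ in absolute value [Gebelein (1941)].

**(F3)** If $\gamma$ is standard Gaussian measure in any dimension, then $d_W(\nu,\gamma)^2\le2H(\nu\,|\,\gamma)$, where $H$ is relative entropy [Talagrand (1996)].

**(F4)** Let $\zeta$ be a $p\times N$ matrix, $N\le p$, with i.i.d. standardized sub-Gaussian entries. Its singular values lie within $C\sqrt N$ of $\sqrt p$ with probability at least $1-2e^{-N}$ [Vershynin (2018), Theorem 4.6.1]. For a linear map $A$ acting on the vector of its entries, $P(\|A\zeta\|>\|A\|_F+s)\le2\exp(-cs^2/\|A\|^2)$ [Rudelson and Vershynin (2013), Theorem 2.1].

### 5.2. Continuing the trajectory along a tree

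Take a tree with root $0$ and further vertices $1,\dots,N$, where $N\le p$ and the parent of $\alpha$ is $\alpha^-<\alpha$. To *grow the tree from $X_t$*, put
$$Y_0=X_t,\qquad Y_\alpha=f(JY_{\alpha^-}+\sigma\eta_\alpha),$$
where the $\eta_\alpha$ are independent $N(0,I_p)$, independent of $J$ and of the trajectory up to time $t$.

The Gram–Schmidt procedure gives orthonormal vectors $e_\alpha$ and a lower triangular matrix $L$ with $L_{\alpha\alpha}\ge0$ and $p^{-1/2}Y_{\alpha^-}=\sum_{\beta\le\alpha}L_{\alpha\beta}e_\beta$. If $L_{\alpha\alpha}=0$, choose $e_\alpha$ as a measurable function of its predecessors. With $\xi_\alpha=\sqrt p\,Je_\alpha$,
$$JY_{\alpha^-}=\sum_{\beta\le\alpha}L_{\alpha\beta}\xi_\beta,\qquad K:=LL^*=\big(\langle Y_{\alpha^-},Y_{\beta^-}\rangle\big)_{\alpha,\beta}. \tag{5.1}$$
Note that $e_\alpha$ and row $\alpha$ of $L$ are functions of $Y_0$ and $(\xi_\beta,\eta_\beta)_{\beta<\alpha}$. Let $\Xi$ be the $p\times2N$ matrix with columns $\xi_\alpha,\eta_\alpha$.

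For $t\ge1$, let $Q$ be the law obtained when $Y_0$ is replaced by $f(\sigma\varepsilon_t)$. For $t=0$, let $Q=P$. Part (a) below is the conditioning argument of Bolthausen (2014), and part (c) uses the sequential coupling of Marton (1996).

**Lemma 5.1.** *There is a constant $C_0\ge1$, independent of $t$ and of the tree, such that the following hold.*

*(a) Under $Q$, the matrix $\Xi$ is standard Gaussian and independent of $Y_0$.*

*(b) If an event $\mathcal E\subset\{\|J\|\le3\}$ is determined by $J$, $Y_0$ and the $\eta_\alpha$, then $P(\mathcal E)^2\le e^{C_0p}Q(\mathcal E)$.*

*(c) Under $P$, on an enlarged space, there are a filtration $(\mathcal H_\alpha)$ and vectors $\xi^0_\alpha,\eta^0_\alpha$ with these properties. The root $Y_0$ is $\mathcal H_0$-measurable, and $\xi_\alpha,\eta_\alpha,\xi^0_\alpha,\eta^0_\alpha$ are $\mathcal H_\alpha$-measurable. The pair $(\xi^0_\alpha,\eta^0_\alpha)$ is standard Gaussian and independent of $\mathcal H_{\alpha-1}$. Finally,*
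$$E\sum_\alpha\big(|\xi_\alpha-\xi_\alpha^0|^2+|\eta_\alpha-\eta^0_\alpha|^2\big)\le C_0 .$$

*Proof.* Under $Q$ the root is independent of $J$. Given $Y_0$ and $(\xi_\beta,\eta_\beta)_{\beta<\alpha}$, the restriction of $\sqrt pJ$ to the orthogonal complement of $e_1,\dots,e_{\alpha-1}$ is still standard Gaussian. This proves (a).

Let $t\geq 1$. Given $J$, the law of $JX_{t-1}+\sigma\varepsilon_t$ is a mixture of laws $N(h,\sigma^2I)$ with $\|h\|\le B\|J\|\sqrt p$. Relative to $N(0,\sigma^2I)$, each has entropy $\|h\|^2/(2\sigma^2)$ and a density with second moment $\exp(\|h\|^2/\sigma^2)$. These bounds survive mixing and applying $f$. The density $dP/dQ$ depends only on $(J,Y_0)$, so the Cauchy–Schwarz inequality gives (b). We also obtain $H(P\,|\,Q)\le Cp$.

Consider the conditional law of $(\xi_\alpha,\eta_\alpha)$ given $Y_0$ and the earlier pairs. By (a) and the chain rule, the expected entropies of these laws relative to Gaussian measure add up to at most $Cp$. Couple each of them optimally with Gaussian measure, using an independent auxiliary random variable. Let $\mathcal H_\alpha$ be generated by $Y_0$ and the first $\alpha$ pairs and auxiliary variables. Then (F3) gives (c). ∎

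### 5.3. Mean field equations from an arbitrary time

For $x\in[-B,B]^p$, put $m_0=x$, $v_1=\sigma^2$ and
$$m_s=f_{v_s}(Jm_{s-1}),\qquad v_{s+1}=\sigma^2+\frac1p\sum_{i=1}^p\chi_{v_s}\big((Jm_{s-1})_i\big). \tag{5.2}$$
These are the equations of Mézard and Sakellariou (2011), adapted to (1.1). We show that they are valid from any time $t$, although $X_t$ depends on $J$.

**Lemma 5.2.** *Fix a tree and $\epsilon>0$. There is $c>0$ such that the following holds for all large $p$ and all $t\ge0$. Grow the tree from $X_t$, start (5.2) at $X_t$, and put $w_\alpha=Y_\alpha-m_s$ for $\alpha$ of depth $s$. Let $\psi$ be a random vector with $|\psi|\le1$ such that $(\psi,J,X_t)$ is independent of the $\eta_\alpha$. Then, with probability at least $1-e^{-cp}$,*
$$|\langle\psi,w_\alpha\rangle|\le\epsilon,\qquad \big|\sigma^2+|w_\alpha|^2-v_{s+1}\big|\le\epsilon,\qquad |\langle w_\alpha,w_\beta\rangle|\le B^2\theta^d+\epsilon \tag{5.3}$$
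*for all $\alpha,\beta$ of equal depth $s$ whose last common ancestor is $d$ generations back.*

*Proof.* Suppose not. By (F1), along a subsequence the event that $\|J\|\le3$ and (5.3) fails has probability $e^{-o(p)}$.

Attach $R$ copies of the tree to the same root, where $R\to\infty$ sufficiently slowly. The copies are conditionally i.i.d. given $(\psi,J,X_t)$. Consider the event that $\|J\|\le3$ and that, for some common $\psi$, (5.3) fails in every copy. By Jensen's inequality it has probability $e^{-o(p)}$. By Lemma 5.1(b), its $Q$-probability is at least $e^{-C_0p-o(p)}$.

As $R$ grows slowly, the empirical law of the rows of a standard Gaussian $p\times2N$ matrix is w.h.p. within $o(1)$ of $N(0,I_{2N})$ in $d_W$. By Gaussian concentration, outside a set of $Q$-probability $e^{-2C_0p}$ there is a matrix $\Xi^0$ with this property such that
$$\|\Xi-\Xi^0\|_F\le2\sqrt{C_0p}. \tag{5.4}$$
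So for each large $p$ in the subsequence we can fix an outcome at which $\|J\|\le3$, (5.4) holds, and (5.3) fails in every copy. The rest of the proof is deterministic.

Index the copies by $r$. Let $o(1)$ now denote a quantity whose absolute value, averaged over $r$, tends to zero. We prove by induction on the depth $s$ that, for *every* sequence $\psi$ with $|\psi|\le1$,
$$\langle\psi,w^r_\alpha\rangle=o(1),\quad |w^r_\alpha|^2=v_{s+1}-\sigma^2+o(1),\quad |\langle w^r_\alpha,w^r_\beta\rangle|\le\theta^d(v_{s+1}-\sigma^2)+o(1). \tag{5.5}$$
This is the desired contradiction. At the root, $w_0=0$ and (5.5) is trivial.

Assume (5.5) at depth $s$, and let $\alpha,\beta$ have depth $s+1$. The first relation says that $(Rp)^{-1}\sum_rw^r_{\alpha^-}w^{r*}_{\alpha^-}$ tends to zero in operator norm. Hence the average $\bar w=R^{-1}\sum_rw^r_{\alpha^-}$ satisfies $|\bar w|\to0$. Also $\langle w^r_{\alpha^-},w^{r'}_{\beta^-}\rangle\to0$ in mean square over $(r,r')$.

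The vector $w^r_{\alpha^-}-\bar w$ is a linear combination of the $Y^{r'}_{\alpha^-}$. By (5.1), there are therefore vectors $c^r_\alpha\in\mathbb R^{2N}$ with
$$JY^r_{\alpha^-}+\sigma\eta^r_\alpha=Jm_s+\Xi c^r_\alpha+J\bar w .$$
Up to errors tending uniformly to zero,
$$c^r_\alpha\cdot c^{r'}_\beta=\langle w^r_{\alpha^-},w^{r'}_{\beta^-}\rangle+\sigma^21\{(\alpha,r)=(\beta,r')\}.$$
It follows that $\|R^{-1}\sum_rc^r_\alpha c^{r*}_\alpha\|\to0$. By (5.4), $|(\Xi-\Xi^0)c^r_\alpha|=o(1)$.

Let $\nu_r$ be the centered bivariate normal law whose covariance is the Gram matrix of $c^r_\alpha,c^r_\beta$. For a bounded Lipschitz function $h$ on $\mathbb R^2$, define, coordinatewise,
$$H^r=h(\Xi^0c^r_\alpha,\Xi^0c^r_\beta)-\int h\,d\nu_r .$$
The rows of $\Xi^0$ are empirically Gaussian, and the vectors $c$ from most pairs of copies are nearly orthogonal. So $\langle H^r,H^{r'}\rangle\to0$ in mean square over $(r,r')$. Consequently $\langle x,H^r\rangle=o(1)$ for every sequence $x$ with $|x|$ bounded.

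Take for $x$ bounded continuous functions of $(\psi,Jm_s)$. By tightness, for all but $o(R)$ copies, the empirical law of the coordinates of
$$(\psi,\ Jm_s,\ \Xi^0c^r_\alpha,\ \Xi^0c^r_\beta)$$
is asymptotically the product of the empirical law of $(\psi,Jm_s)$ and $\nu_r$.

By the induction hypothesis, both variances of $\nu_r$ are $v_{s+1}+o(1)$. For $d\ge1$, its correlation is at most $\theta^{d-1}(v_{s+1}-\sigma^2)/v_{s+1}+o(1)\le\theta^d+o(1)$ in absolute value. Now $f$ is bounded and almost everywhere continuous, the variances are bounded below, and the coordinates of $\psi$ are uniformly integrable. We may therefore evaluate the three quantities in (5.5) under the product law. The first two relations follow from (5.2), and the third from (F2). ∎

### 5.4. Decorrelation over exponentially long times

For the sequence (5.2) started at $x$, put $\Delta_s(x)=|m_s|+|v_{s+1}-q|$.

**Lemma 5.3.** *There are $\epsilon_*>0$, $\rho<1$, $C$ and an event $\Omega$, determined by $J$ and holding w.h.p., on which the following are true. First, $\|J\|\le3$ and $\|(aJ)^j\|\le C\rho^j$ for all $j$. Second, for every $x$ and $s$, if $\Delta_s(x)\le\epsilon_*$, then $\Delta_{s+j}(x)\le C\rho^j$ for all $j$.*

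*Proof.* The first claim follows from (F1), $|a|<1$ and submultiplicativity.

We also need a bound on sparse vectors. Given $k$ and $\tau>0$, there is $\epsilon>0$ such that w.h.p.
$$|x^*J^jx'|\le\tau\|x\|\,\|x'\|,\qquad1\le j\le k, \tag{5.6}$$
for all $x,x'$ with at most $\epsilon p$ nonzero coordinates. To see this, note that $J$ has the law of $OJO^*$ with $O$ independent and uniform on $SO(p)$. Given $J$ with $\|J\|\le3$ and unit vectors $x,x'$, the function $x^*OJ^jO^*x'$ of $O$ is $2\cdot3^j$-Lipschitz. Its mean is $x^*x'\operatorname{tr}J^j$, which tends to zero in probability. Concentration and a net of size $\exp\{C\epsilon\log(1/\epsilon)p\}$ give (5.6).

By the smoothness and parity of $f_v$ and $\chi_v$,
$$m_{s+1}=\Lambda_sJm_s,\qquad |v_{s+2}-F(v_{s+1})|\le C|m_s|^2 .$$
Here $\Lambda_s$ is diagonal, $\|\Lambda_s\|\le C$, and $|(\Lambda_s)_{ii}-a|\le C(|(Jm_s)_i|+|v_{s+1}-q|)$. In particular $\Delta_{s+1}\le C\Delta_s$.

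Fix $k$ and suppose $\Delta_s\le\epsilon_*$. For $j<k$, separate the coordinates at which $|(Jm_{s+j})_i|>\sqrt{\epsilon_*}$. This gives $\Lambda_{s+j}=aI+\Lambda'_j+\Lambda''_j$, where $\|\Lambda'_j\|\le C_k\sqrt{\epsilon_*}$, $\|\Lambda''_j\|\le C$, and $\Lambda''_j$ has at most $C_k\epsilon_*p$ nonzero entries.

Expand $\Lambda_{s+k-1}J\cdots\Lambda_sJ$ accordingly. The terms with no $\Lambda'$ and at most one $\Lambda''$ have total norm at most $C(k+1)\rho^k$. Every other term contains a factor $\Lambda'$ or a factor $\Lambda''J^j\Lambda''$ with $j\geq1$. By (5.6), these are as small as we wish if $\epsilon_*$ is small. Moreover,
$$|v_{s+k+1}-q|\le\big(|F'(q)|^k+C_k\epsilon_*\big)\Delta_s .$$
Choosing $k$ large and then $\epsilon_*$ small gives $\Delta_{s+k}\le\Delta_s/2$. Iterate, and enlarge $C$ and $\rho$. ∎

**Proposition 5.1.** *There are $c_0>0$ and a set $\mathcal G\subset\mathbb R^p$, determined by $J$, such that the following hold.*

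*(a) W.h.p., $X_t\in\mathcal G$ for all $t\le e^{c_0p}$.*

*(b) For every $\epsilon>0$ there are $T$ and $c>0$ such that, for large $p$ and all $t$,*
$$P\Big(X_t\in\mathcal G,\ |\langle\psi,X_{t+T}\rangle|+\big||X_{t+T}|^2-\kappa\big|>\epsilon\Big)\le e^{-cp}$$
*whenever $|\psi|\le1$ and $(\psi,J,X_t)$ is independent of $\varepsilon_{t+1},\dots,\varepsilon_{t+T}$.*

*Proof.* Choose $\tau>0$ with $\sqrt{5\tau}+9\tau\le\epsilon_*$. Choose $k$ so that $B^2\theta^k\le\tau$ and the $k$th iterate of $F$ is within $\tau$ of $q$ on $\mathcal I$. Let $\mathcal G=\{x:\Delta_k(x)\le\epsilon_*\}$ on $\Omega$, and let $\mathcal G$ be empty otherwise.

On $\mathcal G$ we have $\Delta_T\le C\rho^{T-k}$. Part (b) follows from Lemma 5.2 for a path of length $T$, used with the test vectors $\psi$ and $m_T/B$.

For (a), grow two paths of length $k$ from $X_t$. Call their end points $Y,Y'$ and put
$$\Theta_t=|\langle Y,Y'\rangle|+\big||Y|^2-\kappa\big| .$$
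By Lemma 5.2 with $\psi=m_k/B$, outside an event of probability $e^{-cp}$,
$$|m_k|^2\le\Theta_t+2\tau,\qquad |v_{k+1}-q|\le\Theta_t+|m_k|^2+\tau .$$
Hence
$$P(\Omega,\ \Theta_t\le3\tau,\ X_t\notin\mathcal G)\le e^{-cp}. \tag{5.7}$$

Next apply Lemma 5.2 to the tree made of the path $X_t,\dots,X_{t+T}$ and two further paths of length $k$. If $X_t\in\mathcal G$, then outside an event of probability $e^{-cp}$ we get $\Theta_{t+T}\le B^2\theta^k+C\rho^T+\tau$. Fix $T$ so that this is at most $3\tau$. With (5.7),
$$P(X_t\in\mathcal G,\ X_{t+T}\notin\mathcal G)\le2e^{-cp}\qquad\text{for all }t .$$

It remains to show that $X_t\in\mathcal G$ w.h.p. for each $t<T$. Regard $X_0,\dots,X_t$ and the two paths as a fixed tree grown from $X_0$. Here $P=Q$, so the empirical law of the rows of $\Xi$ converges to the standard normal law. By (5.1), the vectors $JY_{\alpha^-}+\sigma\eta_\alpha$ are then empirically centered normal with covariance $K+\sigma^2I$. Thus
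$$\sigma^2+|Y_\alpha|^2=F(\sigma^2+|Y_{\alpha^-}|^2)+o_P(1).$$
Since $f$ is odd, (F2) shows that the absolute cosine between the two paths shrinks by a factor $\theta$ at each step, up to $o_P(1)$. So $\Theta_t\le2\tau+o_P(1)$, and (5.7) applies. A union bound over $t$ completes the proof. ∎

### 5.5. The innovations are white

Let $Z'$ be a standard Gaussian $p\times n$ matrix independent of everything else. Let $\mathcal F_t$ be generated by $Z'$, $J$ and $\varepsilon_1,\dots,\varepsilon_t$.

**Proposition 5.2.** *Let $\log n=o(p)$. There are integers $\ell\to\infty$ with $\ell=o(p)$, and numbers $\epsilon_p\to0$, with the following property. For every $t\le n$ there is a $p\times\ell$ matrix $V$, a function of $J,\varepsilon_1,\dots,\varepsilon_{t+\ell}$, such that:*

**(W1)** $\|V\|\le1$ *and* $E[VV^*\mid\mathcal F_t]\le(\ell/p)I$.

**(W2)** $E\|V-p^{-1/2}(z_{t+1},\dots,z_{t+\ell})\|_F^2\le\epsilon_p\ell$.

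**(W3)** *For every $\mathcal F_{t+\ell}$-measurable complex $\ell\times\ell$ matrix $W$ with $\|W\|\le1$,*
$$E\big\|E[(p/\ell)VWV^*-(\operatorname{tr}W)I\mid\mathcal F_t]\big\|_2^2\le\epsilon_p .$$

*Proof.* Fix $\epsilon\in(0,1)$, a large integer $R$ to be chosen in Step 3, and a small $\delta>0$. Put $\ell=\lfloor\delta p/(2R)\rfloor$, and let $t=t(p)\le n$ be arbitrary. The letter $\omega$ denotes nonrandom quantities that tend to zero with $\delta$ when $R$ is fixed. We prove the assertions for large $p$ with $C\epsilon+\omega$ in place of $\epsilon_p$, where $C$ does not depend on $\epsilon,R,\delta$. A diagonal argument then gives the proposition.

Grow $2R$ paths of length $\ell$ from $X_t$ and number their $N=2R\ell\sim\delta p$ vertices path by path. Put $h_\alpha=JY_{\alpha^-}$ and $z_\alpha=b^{-1}(Y_\alpha-ah_\alpha)$. In this proof $Z=(z_\alpha)_{\alpha\le N}$. We write $o_\alpha$ for nonnegative random variables with $N^{-1}\sum_\alpha o_\alpha^2\to0$ in probability.

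*Step 1: passing to Gaussian increments.* Each path continues the trajectory, so w.h.p. all its states lie in $\mathcal G$. Apply Proposition 5.1(b) with $\psi=Y_\beta/B$, for pairs of vertices that are far apart in the tree. This gives
$$|K_{\alpha\alpha}-\kappa|=o_\alpha,\qquad \|K\|\le\|K\|_F=o_P(N).$$
Use the coupling of Lemma 5.1(c), and put
$$h^0_\alpha=\sum_{\beta\le\alpha}L_{\alpha\beta}\xi^0_\beta,\qquad Y^0_\alpha=f(h^0_\alpha+\sigma\eta^0_\alpha).$$
Then $\sum_\alpha|h_\alpha-h^0_\alpha|^2\le\|K\|\sum_\alpha|\xi_\alpha-\xi^0_\alpha|^2=o_P(N)$.

For a uniformly chosen vertex and coordinate, the law of $h^0_\alpha+\sigma\eta^0_\alpha$ is tight and has density at most $1/\sigma$. As $f$ is bounded and almost everywhere continuous, we conclude that
$$|h_\alpha-h^0_\alpha|+|Y_\alpha-Y^0_\alpha|=o_\alpha. \tag{5.8}$$

*Step 2: the predictable part.* Put
$$\mu_\alpha=\sum_{\beta<\alpha}L_{\alpha\beta}\xi^0_\beta,\qquad \lambda_\alpha^2=\sum_{\beta<\alpha}L_{\alpha\beta}^2\le B^2,\qquad v_\alpha=\sigma^2+L_{\alpha\alpha}^2 .$$
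Then $E[Y^0_\alpha\mid\mathcal H_{\alpha-1}]=f_{v_\alpha}(\mu_\alpha)$ and $|v_\alpha+\lambda_\alpha^2-q|=o_\alpha$.

W.h.p., for all unit vectors $x\in\mathbb R^N$, the empirical law of the coordinates of $\sum_\beta x_\beta\xi^0_\beta$ is within $\omega$ of $N(0,1)$ in $d_W$. Indeed, for fixed $x$ this distance is a $p^{-1/2}$-Lipschitz function of a standard Gaussian vector, with mean $o(1)$. A $\sqrt\delta$-net of the sphere has at most $(3/\sqrt\delta)^N$ points, and (F4) extends the bound from the net. Therefore, for every $C$-Lipschitz function $h$ and all $\alpha$,
$$|h(\mu_\alpha)|\le\{Eh(\lambda_\alpha g)^2\}^{1/2}+\omega\lambda_\alpha. \tag{5.9}$$

The quantity $Ef_v(\lambda g)^2$ is the covariance of $f$ at two $N(0,v+\lambda^2)$ variables with correlation $\lambda^2/(v+\lambda^2)$. So (F2) and (5.9) give
$$|f_{v_\alpha}(\mu_\alpha)|\le\big(\sqrt{\kappa/q}+\omega\big)\lambda_\alpha+o_\alpha .$$

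If $\alpha+1$ is the child of $\alpha$, then $\lambda_{\alpha+1}$ is the norm $|\cdot|$ of the projection of $Y_\alpha$ on the span of $e_1,\dots,e_\alpha$. This span is $\mathcal H_{\alpha-1}$-measurable. Given $\mathcal H_{\alpha-1}$, the vector $Y^0_\alpha-f_{v_\alpha}(\mu_\alpha)$ has independent, centered, bounded coordinates. By Hoeffding's inequality and a net, its projection has norm at most $C\sqrt\delta$ with probability at least $1-e^{-N}$. With (5.8), w.h.p.,
$$\lambda_{\alpha+1}\le\big(\sqrt{\kappa/q}+\omega\big)\lambda_\alpha+C\sqrt\delta+o_\alpha .$$
Since $\kappa<q$, iteration along each path gives $\lambda_\alpha\le C\sqrt\delta+o_\alpha$ for small $\delta$.

Now we use the choice of $a$, which ensures $|f_v(x)-ax|\le C|x|(|x|+|v-q|)$. By (5.9),
$$|f_{v_\alpha}(\mu_\alpha)-a\mu_\alpha|\le\omega\sqrt\delta+o_\alpha .$$
Let $M_\alpha$ be $b^{-1}(Y^0_\alpha-ah^0_\alpha)$ minus its conditional mean given $\mathcal H_{\alpha-1}$, and let $M=(M_\alpha)$. The last display and (5.8) give the first of the bounds
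$$\|Z-M\|_F\le\omega N,\qquad \|M\|\le C\sqrt p\qquad\text{w.h.p.} \tag{5.10}$$
The second follows by a net argument, because the coordinates of $M_\alpha$ are conditionally independent, centered and uniformly sub-Gaussian.

*Step 3: inner products between paths.* The matrix $\zeta$ with columns
$$\zeta_\alpha=b^{-1}\{f(\sqrt\kappa\,\xi^0_\alpha+\sigma\eta^0_\alpha)-a\sqrt\kappa\,\xi^0_\alpha\}$$
has i.i.d. standardized sub-Gaussian entries. Given $\mathcal H_{\alpha-1}$, the coordinates of $D_\alpha=M_\alpha-\zeta_\alpha$ are independent and centered. The variance of the $i$th is a bounded function of $(\mu_{\alpha i},L_{\alpha\alpha})$ that tends to zero at $(0,\sqrt\kappa)$. By Step 2,
$$N^{-1}\sum_\alpha E|D_\alpha|^2\le\omega. \tag{5.11}$$

Use the subscripts $\mathrm I$ and $\mathrm{II}$ for the columns from the first $R$ and the last $R$ paths. For $\beta<\alpha$,
$$M_\beta^*M_\alpha-\zeta_\beta^*\zeta_\alpha=M_\beta^*D_\alpha+D_\beta^*\zeta_\alpha .$$
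Condition on $\mathcal H_{\alpha-1}$ and use the Cauchy–Schwarz inequality. The second moment of this expression is at most $Cp\{(E|D_\alpha|^2)^{1/2}+E|D_\beta|^2\}$. Hence
$$E\Upsilon^2\le\omega,\qquad\text{where }\ \Upsilon=\frac{\|M_{\rm I}^*M_{\rm II}-\zeta_{\rm I}^*\zeta_{\rm II}\|_F}{\sqrt p\,R\ell}.$$

Let $A_1,A_2$ be complex block diagonal contractions, each with $R$ blocks of order $\ell$. W.h.p. $\|\zeta_{\rm I}\|\le(1+\omega)\sqrt p$. Given such a $\zeta_{\rm I}$, (F4) shows that
$$\|A_1^*\zeta_{\rm I}^*\zeta_{\rm II}A_2\|_F\le(1+\omega)\sqrt p\,\|A_1\|_F\|A_2\|_F+\epsilon\sqrt p\,R\ell$$
fails with probability at most $2\exp(-c\epsilon^2R^2\ell^2)$. The pairs $(A_1,A_2)$ have an $\epsilon$-net in operator norm with at most $(3/\epsilon)^{4R\ell^2}$ points. Choose $R$ so large that the union bound over this net and the pair $(I,I)$ tends to zero. The inequality then holds for all pairs, with $C\epsilon$ in place of $\epsilon$.

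Finally,
$$Z_{\rm I}^*Z_{\rm II}=M_{\rm I}^*M_{\rm II}+(Z-M)_{\rm I}^*Z_{\rm II}+M_{\rm I}^*(Z-M)_{\rm II}.$$
By (5.10), w.h.p. and simultaneously for all pairs with $\|Z_{\rm II}A_2\|\le\sqrt{Rp}$,
$$\frac{\|A_1^*Z_{\rm I}^*Z_{\rm II}A_2\|_F}{\sqrt p\,R\ell}\le\frac{\|A_1\|_F\|A_2\|_F}{R\ell}+C\epsilon+\omega+\Upsilon. \tag{5.12}$$

*Step 4: conclusion.* Let $Z^r$ be the block of path $r$. Cap the singular values of $p^{-1/2}Z^r$ at one, to obtain $\hat Z^r=p^{-1/2}Z^rT^r$ with $T^r$ a contraction. We have $|z_\alpha|\le C(1+\|J\|)$, which provides uniform integrability. So (5.10), (5.11), (F4) and the Hoffman–Wielandt inequality for singular values give
$$E\|\hat Z^r-p^{-1/2}Z^r\|_F^2\le\omega\ell,\qquad E\|\hat Z^{r*}\hat Z^r-I\|_1\le\omega. \tag{5.13}$$

Given $\mathcal F_t$, the paths are i.i.d. copies of the actual trajectory, for which we drop the superscript. Suppose first that $0\le W\le I$, and let $W^r$ be the same function evaluated on path $r$. Put
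$$U^r=(p/\ell)\hat Z^rW^r\hat Z^{r*},\qquad \bar U=E[U^r\mid\mathcal F_t],\qquad \tau=E[\operatorname{tr}W\mid\mathcal F_t].$$
Use (5.12) with the blocks $T^r(W^r)^{1/2}$. The square of its left side is
$$R^{-2}\sum_{r\le R<r'}\operatorname{tr}(U^rU^{r'}).$$
This is bounded by $p/\ell$, and its mean is $E\|\bar U\|_2^2$. The square of the first term on the right side has mean at most $E\tau^2$. Thus $E\|\bar U\|_2^2\le E\tau^2+C\epsilon+\omega$. By (5.13), $E|\operatorname{tr}\bar U-\tau|\le\omega$. Expanding the square,
$$E\|\bar U-\tau I\|_2^2\le C\epsilon+\omega. \tag{5.14}$$
Every contraction is a combination of four positive contractions, so (5.14) holds for all $W$ with $\|W\|\le1$.

Let $\bar U_0$ correspond to $W=I$. Put $\Lambda=\min(1,\bar U_0^{-1/2})$, which is $\mathcal F_t$-measurable, and $V=\Lambda\hat Z$. Then (W1) holds. Both $\ell^{-1}E\|V-\hat Z\|_F^2$ and $E\|\Lambda^2-I\|_2^2$ are at most $E\|\bar U_0-I\|_2^2$. Hence (W2) and (W3) follow from (5.13) and (5.14). ∎

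### 5.6. Proof of Theorem 3.1

Apply Proposition 5.2 at $t=0,\ell,2\ell,\dots$ to obtain $V_1,\dots,V_k$, where $k=\lfloor n/\ell\rfloor$. With shifts of order $\ell$, put
$$G_u=\sum_{i=1}^kV_iP_uV_i^*,\qquad \hat\Gamma^{(d)}_u=b^2\,\frac pn\sum_{j,j'=0}^d(aJ)^jG_{u+j-j'}(aJ^*)^{j'} .$$
For vectors, $\|xx'^*\|_1=|x|\,|x'|$. On $\Omega$, truncating (3.1) at $j=d$ changes $X_t$ by at most $C\rho^d$ in $|\cdot|$ for $t>d$. The times near block boundaries, together with those after $k\ell$, form a vanishing proportion. So (W2) gives
$$\|\hat\Gamma_u-\hat\Gamma^{(d)}_u\|_1\le C\rho^d+o_P(1). \tag{5.15}$$

*Part (b).* By (W3), the conditional mean of $(p/\ell)V_iP_uV_i^*$ given $\mathcal F_{(i-1)\ell}$ equals $1\{u=0\}I$, up to an error with $E\|\cdot\|_2^2\le\epsilon_p$. The centered terms are martingale differences with $E\|\cdot\|_2^2\le p/\ell$. Their average has $E\|\cdot\|_2^2\le p/(k\ell)\to0$. Thus $\|(p/n)G_u-1\{u=0\}I\|_2\to0$ in probability. Insert this in (5.15) and let $d\to\infty$.

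*Part (a).* We use Lindeberg replacement. As in Bai and Zhou (2008), the input is an estimate for quadratic forms.

Let $V'_i$ be the isometric polar factor of the $i$th block of $Z'$. These factors are independent and uniformly distributed. They satisfy $EV'_iV_i'^*=(\ell/p)I$, and they satisfy (W2) relative to $Z'$.

We replace $V_k,V_{k-1},\dots,V_1$ in turn by $V'_k,V'_{k-1},\dots,V'_1$. At step $i$, let $V$ stand for either $V_i$ or $V'_i$. Let $G^{(i)}_u$ be the sum formed from $V_1,\dots,V_{i-1},V'_{i+1},\dots,V'_k$.

We have $\exp(VV^*)\le I+2VV^*$. The Golden–Thompson inequality and (W1), applied block by block, give $E\operatorname{tr}\exp G^{(i)}_0\le e^{2n/p}$. By Hölder's inequality, every fixed monomial $A$ in $J,J^*$ and the $G^{(i)}_u$ has $E\|A\|_s^s\le C_s$ for all $s$, uniformly in $i$. We claim that
$$E\|V^*AV-(\operatorname{tr}A)I\|_s^s\to0\qquad\text{for every }s\ge1,\text{ uniformly in }i. \tag{5.16}$$

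First let $s=1$ and $V=V_i$. Choose a contraction $W$ that attains the trace norm. Then
$$\|V^*AV-(\operatorname{tr}A)I\|_1=\operatorname{tr}\big[A\{(p/\ell)VWV^*-(\operatorname{tr}W)I\}\big].$$
Since $A$ is $\mathcal F_{(i-1)\ell}$-measurable, (W3) bounds the expectation by $C\sqrt{\epsilon_p}$. For $V=V'_i$, rotation invariance shows that each entry of $V^*AV-(\operatorname{tr}A)I$ has second moment at most $C/p$. This gives the bound $C\sqrt{\ell/p}$.

For Hermitian $A$, Jensen's inequality gives $\operatorname{tr}|V^*AV|^s\le\operatorname{tr}(V^*|A|^sV)$. By (W1), the mean of the right side is at most $E\|A\|_s^s$. Splitting a general $A$ into Hermitian and skew-Hermitian parts, we see that all moments in (5.16) are bounded. Interpolation with $s=1$ proves the claim.

Now take a monomial in $J,J^*$ and the matrices $G^{(i)}_u+VP_uV^*$, and expand its normalized trace. Each term containing $V$ has the form
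$$\frac\ell p\operatorname{tr}\prod_{j=1}^s(V^*A_jV)P_{u_j},$$
with $A_j$ as above. By (5.16), it is within $o(\ell/p)$ in mean of
$$\frac\ell p\Big(\prod_j\operatorname{tr}A_j\Big)\operatorname{tr}\prod_jP_{u_j},$$
which is the same for both choices of $V$. There are $O(p/\ell)$ steps, so the total change in the trace tends to zero in mean.

After the last step, $G_u$ differs from $p^{-1}Z'P_uZ'^*$, with shifts of order $n$, by $o(1)$ in $E\|\cdot\|_1$. Both have bounded moments of all orders. Therefore $(J,(p/n)G_u)$ and $(J,n^{-1}Z'P_uZ'^*)$ have the same limiting joint moments.

At this point the embedding (3.2) applies. Regard $Z'$ as a block of a Gaussian Wigner matrix $\mathbb W$ independent of $J$. Condition on $J$ and use the freeness theorem of Section 2. The matrix $\mathbb W/\sqrt{p+n}$ and the other matrices in (3.2) converge jointly to $\mathsf s,\mathsf e,\mathsf c,\mathsf w^u$. Hence $(J,\hat\Gamma^{(d)}_u)$ converges in probability to $(\mathsf c,\gamma^{(d)}_u)$, where $\gamma^{(d)}_u$ is (3.3) with both indices restricted to at most $d$. The limits are bounded, so the method of moments gives the LSD of $\Pi$ evaluated at the truncated matrices.

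It remains to remove the truncation. If $\|A\|_1\le s$, then for every $\tau>0$ the matrix $A$ is the sum of a matrix of norm at most $\tau$ and one of rank at most $sp/\tau$. Apply this to $\hat\Gamma_u$, which has $\|\hat\Gamma_u\|_1\le B^2$, and to the difference in (5.15). We find that, for any $\epsilon>0$ and large $d$, the two values of $\Pi$ differ w.h.p. by a matrix of norm at most $\epsilon$ plus one of rank at most $\epsilon p$. Their ESDs are then within $2\epsilon$ in Lévy distance. Since $\gamma^{(d)}_u\to\gamma_u$ in norm, the proof is complete. ∎

### 5.7. Justification for Example 1

Let $J_1,J_2,\dots$ and $Z_0,Z_1,\dots$ be independent copies of $J$ and $Z'$, and put
$$T_d=b\sum_{j=0}^da^jJ_1\cdots J_jZ_j .$$
We show that $n^{-1}T_dT_d^*$ has the limiting moments of $\gamma_0^{(d)}$.

The latter moments are sums of limiting traces of products of words $J^jZ'P_{j-k}Z'^*J^{*k}$. Such a trace is a sum over non-crossing pairings of $J$ with $J^*$ and of $Z'$ with $Z'^*$. A pairing contributes exactly when the shift indices enclosed by each pair add up to zero. Its weight is then a power of $y$ determined by the pairing.

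Define a height along the product. It rises by one at $J$, falls by one at $J^*$, and falls by $u$ at $P_u$. It returns to zero after every word. Label each $Z'$ or $Z'^*$ by its height, and each $J$ or $J^*$ by the larger of its two adjacent heights. These labels are the subscripts in $J_1\cdots J_jZ_jZ_k^*J_k^*\cdots J_1^*$.

The letters $J,J^*$ enclosed by a pair are matched among themselves. So the enclosed shift indices add up to zero if and only if the two paired letters have the same label. The contributing pairings are therefore exactly those for $T_dT_d^*$, with the same weights.

Let $\mu_d$ be the LSD of $p^{-1}T_d^*T_d$. In law, $T_d=aJT_{d-1}+bZ'$ with $J,T_{d-1},Z'$ independent. Given $T_{d-1}$, its rows are i.i.d. normal with covariance $b^2I+a^2p^{-1}T_{d-1}^*T_{d-1}$. By the Marčenko–Pastur equation [Silverstein (1995)], the Stieltjes transform of $\mu_d$ satisfies (3.4) with $d\mu_{d-1}$ on the right. Since $\mu_d\to\mu$ with uniformly bounded supports, (3.4) follows.

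Expanding (3.4) at infinity expresses the $k$th moment of $\mu$ as $a^{2k}$ times itself plus a polynomial in lower moments. As $a^2<1$, this proves uniqueness. It also shows that $\mu$ has mean $\kappa$ and variance $\kappa^2/\{y(1-a^4)\}$, which gives the stated moments for $\hat\Gamma_0$. ∎
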